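\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\hubs}{\textsc{Select-Hubs}\xspace}
\newcommand{\contract}{\textsc{Contract}\xspace}
\newcommand{\partn}{\textsc{Partition}\xspace}
\newcommand{\sparsify}{\textsc{Sparsify}\xspace}
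\newcommand{\malg}{\textsc{Local-Center}\xspace}

\title{\bf Parallel $k$-Center Clustering in Any Dimension:\\ Constant Approximation in Constant Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euclidean $k$-center problem in the Massively Parallel Computation (MPC) model with local space $\Oh(n^\delta)$, for an arbitrary constant $\delta\in(0,1)$. In constant dimension, Coy, Czumaj and Mishra (2023) obtained an $\Oh(\log^* n)$-approximation with $k(1+o(1))$ centers in $\Oh(\log\log n)$ rounds. Czumaj, Gao, Ghaffari and Jiang (2025) reduced the number of rounds to a constant and the number of centers to $k$. Their ratio is $2+\eps$ in low dimension, but only $\Oh(\log n/\log\log n)$ in high dimension. We give an algorithm that, in any dimension $d$, computes an $\Oh(1)$-approximation with at most $k$ centers in $\Oh(1)$ rounds. For any constant $\rho\in(0,1)$ it has ratio $\Oh(1/\sqrt{\rho})$ and global space $\tOh(nd)+\Oh(n^{1+\rho})$. The main new tool is a deterministic local rule, based on the parallelogram law, that moves the points so that every cluster lands in few sets of half its diameter.
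\end{abstract}

\section{Introduction}
\label{sec:intro}

Clustering is a basic way to summarize data, and once the data outgrows a single computer it has to be done in parallel. This paper concerns the \emph{$k$-center} problem in Euclidean space: given $n$ points, choose $k$ of them as \emph{centers} so that the largest distance from a point to its closest center is as small as possible.

We work in the \emph{Massively Parallel Computation (MPC)} model \cite{KSV10,GSZ11}. The input is spread over machines with $\mathrm{s}$ words of \emph{local space} each, and the sum of their memories is the \emph{global space} $\mathrm{g}$. In a round, every machine computes on its own data and then sends and receives at most $\mathrm{s}$ words. The aim is to use few rounds. We consider the \emph{low-local-space} (or fully scalable) regime, where $\mathrm{s}=\Oh(n^\delta)$ for an arbitrarily small constant $\delta>0$. The difficult case is $k\gg\mathrm{s}$. No machine can then hold a solution, so centers have to be opened on the basis of partial information, and yet their total number must not exceed $k$.

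For constant dimension, Coy, Czumaj and Mishra \cite{CCM23}, improving on Bateni et al.\ \cite{BEFM21}, gave an $\Oh(\log\log n)$-round algorithm that opens $k(1+o(1))$ centers and has approximation ratio $\Oh(\log^*n)$. They asked for improvements in the ratio, the number of rounds and the number of centers. Czumaj, Gao, Ghaffari and Jiang \cite{CGGJ25} improved all three when the dimension is $o(\log n/\log\log n)$. In general dimension they obtained the ratio $\Oh(\log n/\log\log n)$ in $\Oh(1)$ rounds, and this has remained the best known bound (see \cite[Section~1.2]{CJJLW26}). We bring it down to a constant.

\begin{theo}[\textbf{Main result}]
\label{theo:informal}
For all constants $\delta,\rho\in(0,1)$ there is an MPC algorithm that, given $n$ points in $\R^d$, computes with high probability an $\Oh(1)$-approximate solution to the $k$-center problem with at most $k$ centers in $\Oh(1)$ rounds. It uses local space $\Oh(n^\delta)$ and global space $\tOh(nd)+\Oh(n^{1+\rho})$.
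\end{theo}

\begin{rem}
The ratio is $\Oh(1/\sqrt\rho)$ and does not depend on $d$ or $\delta$. The result is an asymptotic one. We have favored short proofs over small constants, and the hidden absolute constants are astronomically large.
\end{rem}

\subsection{Related work}

Sequentially, $k$-center has simple $2$-approximation algorithms \cite{Gon85,HS86}. When a machine can store somewhat more than $k$ points, sampling and coresets give constant approximations in a constant number of MPC rounds \cite{EIM11,MKCWM15,CPP19}. The results for low local space are compared below; the last two rows use global space $n^{1+\rho}$ (in dimension $\Oh(\log n)$).

\begin{center}
\begin{tabular}{lllll}
\hline
 & dimension & ratio & centers & rounds\\
\hline
\cite{BEFM21} & $\Oh(1)$ & $\Oh(\log\log\log n)$ & $k(1+o(1))$ & $\Oh(\log\log n)$\\
\cite{CCM23} & $\Oh(1)$ & $\Oh(\log^*n)$ & $k(1+o(1))$ & $\Oh(\log\log n)$\\
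\cite{CGGJ25} & $o(\log n/\log\log n)$ & $2+\eps$ & $k$ & $\Oh(1)$\\
\cite{CGGJ25} & any & $\Oh(\rho^{-1}\log n/\log\log n)$ & $k$ & $\Oh(1)$\\
this paper & any & $\Oh(\rho^{-1/2})$ & $k$ & $\Oh(1)$\\
\hline
\end{tabular}
\end{center}

\noindent We do not improve the low-dimensional results of \cite{CGGJ25}, which also include a $(1+\eps)$-approximation with $(1+\eps)k$ centers. The high-dimensional algorithm of that paper also runs with polylogarithmic local space, a regime that we do not treat.

The usual route to $k$-center is a \emph{ruling set}, that is, a set of pairwise distant points that comes close to every input point \cite{HS86,CGGJ25}. The ruling set algorithms of \cite{KPP20,EMMZ22} lead to a constant ratio in high dimension, but take $\log^{c}n$ rounds for a small constant $c>0$. Ruling sets were also the bottleneck for $k$-means and $k$-median \cite{CKP26}, until Czumaj, Jiang, Jin, Lou and Wang \cite{CJJLW26} avoided them and obtained constant approximations in constant rounds for those two objectives. Their method rounds a fractional solution and bounds the sum of the connection costs in expectation, which does not bound the maximum. Like them, we avoid ruling sets and control the number of centers in expectation.

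Our algorithm builds a partition into cells of bounded diameter such that every small set meets few cells. Such partitions are called sparse partitions or consistent hashing \cite{Fil24,CFJKVY22}. In the data-oblivious Euclidean constructions, at constant diameter, the number of cells met is exponential in $d$. Bhore et al.\ \cite{BFOSS26} construct data-dependent ones in MPC for doubling metrics, with a number of rounds proportional to the doubling dimension. We need a bound on covering numbers at a single scale only. Below that scale the data may have arbitrarily high dimension.

\subsection{Technical contributions}

Suppose that the optimal clusters have diameter at most $1$. By locality-sensitive hashing and sampling, we can thin out the input and hand each surviving point everything within a constant distance of it. The real task is therefore to find a \emph{local rule}: each point decides whether to be a center by looking at a ball of constant radius.

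Sampling reduces the number of candidates in a cluster only gradually. Each step looks a constant distance further, and the number of steps grows with $n$. The underlying difficulty is that clusters can have wildly different sizes, so point counts say little about how many clusters are present. We work instead with the number $N$ of sets of unit diameter needed to cover a neighborhood. There are two new ingredients.

The first is a \emph{contraction} step. Each point moves a constant distance, by a deterministic local rule, so that each cluster lands in $N^{\Oh(1)}$ sets of diameter $1/2$, however many points it has. This lets us recurse at half the scale. The recursion has depth $\Oh(\log\log n)$, but the distances inspected at its levels form a geometric series, so the whole recursion is local. On the way back up we merge cells by random shifts, in the manner of \cite{LS93,MPX13,Fil24,BFOSS26}. The outcome is a set with $\Oh(N^{1/8})$ expected points per cluster that is close to all points. The contraction uses the parallelogram law much as core-set arguments for enclosing balls do \cite{BC03}, together with a ball-growing argument.

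The second ingredient turns a large value of $N$ into an advantage. A point whose neighborhood needs $N$ sets has about $N$ well-separated points nearby, so we can discard most candidates and still keep one near it. The cost per cluster becomes $N^{-\Omega(1)}$, which is summable over doubly exponential classes of $N$. Points with small $N$ lie in isolated pieces, and one center per piece is enough. Thus no extra centers are needed.

\subsection{Notation and preliminaries}

The input is a set $P$ of $n$ distinct points in $\R^d$ and an integer $1\le k<n$. We assume that $d\le n^{\Oh(1)}$ and that the coordinates are integers of absolute value at most $\Delta$, where $\log\Delta=n^{o(1)}$. This includes the usual case $\Delta=n^{\Oh(1)}$. A word has $\Oh(\log(n\Delta))$ bits. Throughout, $n$ is sufficiently large, ``with high probability'' means with probability at least $1-1/n$, and $\tOh$ hides polylogarithmic factors. Sorting and prefix sums on $n^{\Oh(1)}$ records of $n^{o(1)}$ words each take $\Oh(1/\delta)$ rounds and linear global space \cite{GSZ11}.

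\begin{defi}[\textbf{$k$-center clustering problem}]
Let $\cost(P,T)=\max_{p\in P}\min_{q\in T}\|p-q\|$. The goal is to find $T\subseteq P$ with $|T|\le k$ and small cost. We write $\opt$ for the minimum of $\cost(P,T)$ over all $T\subseteq\R^d$ with $|T|\le k$.
\end{defi}

Restricting the optimal centers to $P$ can only increase the optimum, so our guarantee holds for that version as well.

We write $B(y,r)$ for the closed ball of radius $r$ around $y$, and $Y(y,r)=Y\cap B(y,r)$. For a finite set $A$, let $\theta(A,\sigma)$ be the least number of parts in a partition of $A$ into sets of diameter at most $\sigma$. Note that $\theta(P,2\,\opt)\le k$.

Every point has a unique identifier and its own string of random bits. It keeps both when it is moved, and two points moved to the same position remain distinct. The \emph{greedy $r$-net} of $A$ is obtained by scanning $A$ in order of identifiers and keeping each point that is at distance more than $r$ from all points kept so far. Its points are pairwise more than $r$ apart, and every point of $A$ is within distance $r$ of one of them.

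\begin{defi}[\textbf{Local procedure}]
Consider a procedure that is defined on all sets of at most $n$ points and gives an output at each point. It is \emph{$\ell$-local} if the output at $y$ is the same for any two inputs that agree on $B(y,\ell)$, that is, have the same identifiers, positions and random bits there.
\end{defi}

The output at $y$ of an $\ell$-local procedure on $Y$ can be found by running it on any subset of $Y$ that contains $Y(y,\ell)$. If an $\ell$-local procedure is applied to a subset of the points that was selected $\ell'$-locally, then the result is $(\ell+\ell')$-local.

We fix the following absolute constants:
\begin{gather*}
h=256,\qquad \tau=2h+3,\qquad \kappa=2^{h+2},\qquad t=32\kappa,\qquad D=4\tau+4t,\\
R=2D+1,\qquad \Lambda=3D+6\tau,\qquad N_0=2^{2048},\qquad K=10N_0 .
\end{gather*}
They satisfy $4R\le K$, $8D+4\Lambda\le K/4$ and $N_0^{1/4}\ge16(t+1)$. The parameter $N$ of our procedures is always of the form $2^{2^j}$ with $j\ge3$, so that all sampling probabilities in them are powers of two.

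\begin{defi}[\textbf{Thin set}]
A set $Y$ is \emph{$(\sigma,N)$-thin} if $\theta(Y(y,R\sigma),\sigma)\le N$ for every $y\in Y$.
\end{defi}

\subsection{Our results --- detailed bounds}

\begin{theo}[\textbf{Main result}]
\label{theo:main}
Let $\delta,\rho\in(0,1)$ be constants. There is an MPC algorithm that in $\Oh\big(1/(\delta\min\{\delta,\rho\})\big)$ rounds computes, with high probability, a set $T\subseteq P$ with
\[
|T|\le k\qquad\text{and}\qquad \cost(P,T)=\Oh(1/\sqrt\rho)\cdot\opt .
\]
The constant in the cost bound is absolute. The algorithm uses local space $\mathrm{s}=\Oh(n^\delta)$, global space $\mathrm{g}=\tOh(nd)+\Oh(n^{1+\rho})$, and polynomial local computation.
\end{theo}

On $\{0,1\}^d$ the Hamming distance is the squared Euclidean distance. Hence the same algorithm is an $\Oh(1/\rho)$-approximation for $k$-center in Hamming space.

\subsection{Organization of the paper}

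Section~\ref{sec:over} derives Theorem~\ref{theo:main} from a statement about local procedures and outlines the proof of that statement. Section~\ref{sec:hub} shows how to collect neighborhoods in MPC. Sections~\ref{sec:contract} and~\ref{sec:partition} analyze the subroutines, and Section~\ref{sec:main} the main algorithm. Section~\ref{sec:conclude} lists what remains open.

\section{Technical overview}
\label{sec:over}

The core of the paper is the following theorem, in which neither MPC nor the dimension plays a role.

\begin{theo}[\textbf{Main technical theorem}]
\label{theo:local}
There is a randomized $10K$-local procedure \malg (Algorithm~\ref{algo:main}) that, given a nonempty set $X$ of at most $n$ points in a Euclidean space, selects $T\subseteq X$ such that
\begin{enumerate}
\item[(i)] $\cost(X,T)\le4K$ always;
\item[(ii)] $|T|\le\theta(X,1)$ with probability at least $1/2$.
\end{enumerate}
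It uses polylogarithmically many random bits per point. On rational input its running time is polynomial in $\log n$ and the bit length of the input.
\end{theo}

To run it in MPC we use the subroutine \hubs$(P,\ell)$ of Lemma~\ref{lem:hub}. This finds a set $X\subseteq P$ of \emph{hubs} with $\cost(P,X)\le5\ell/\sqrt\rho$, and stores for each hub $x$ a short list of hubs that contains $X(x,\ell)$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first reduce the dimension. Let $A$ be a uniformly random $d'\times d$ matrix with entries $\pm1$, for a suitable $d'=\Oh(\log n)$. By \cite{Ach03}, with probability at least $1-n^{-2}$,
\[
\tfrac23\sqrt{d'}\,\|p-q\|\le\|Ap-Aq\|\le\tfrac43\sqrt{d'}\,\|p-q\|\qquad\text{for all }p,q\in P .
\]
The set $P'=AP\subset\Z^{d'}$ is computed by sorting and prefix sums in global space $\tOh(nd)$. Let $r^*$ be the least $r$ with $\theta(P',r)\le k$. Then $1\le r^*\le\frac83\sqrt{d'}\,\opt$, where the lower bound holds because $k<n$ and the points are distinct and integral.

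Let $a\ge2$ be an absolute constant such that \malg takes time and space $\Oh((b\log n)^a)$ on inputs of $b$ bits, and put $\gamma=1/\lceil2a/\min\{\delta,\rho\}\rceil$. Consider in parallel all powers of two $r$ with $1\le r\le 4dd'\Delta$. There are $n^{o(1)}$ of them, and one lies in $[r^*,2r^*)$. For each $r$, call \hubs$(P',10Kr)$ with parameter $\gamma$ to get a set $X_r$. Then run \malg on the rescaled set $X_r/r$ with $\lceil2\log_2n\rceil$ independent choices of the random bits.

These runs need no further communication once each hub has drawn its bits and they have been attached to the lists. Indeed, by locality, the machine that holds the list of a hub $x$ learns whether $x$ is selected by running \malg on that list. A list has $n^{\gamma+o(1)}$ bits, so this takes space $n^{a\gamma+o(1)}=\Oh(n^\delta)$. Finally we count the centers of every run. Among the runs with at most $k$ centers, we report one with the smallest $r$.

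With probability $1-n^{-2+o(1)}$ all calls to \hubs succeed. Then every run with parameter $r$ has cost at most $(50K/\sqrt\rho+4K)r$ on $P'$. For $r\in[r^*,2r^*)$ we have $\theta(X_r/r,1)\le k$, so by Theorem~\ref{theo:local}(ii) some run with this $r$ has at most $k$ centers, except with probability $n^{-2}$. The reported set therefore has $r<2r^*$, and its cost on $P$ is at most $8(50K/\sqrt\rho+4K)\,\opt$.

The number of rounds is $\Oh(1/(\gamma\delta))$. After the dimension reduction, the global space is $n^{1+\rho/4+\gamma+o(1)}+n^{1+a\gamma+o(1)}=\Oh(n^{1+\rho})$.
\end{proof}

\subsection{Overview of the proof of Theorem~\ref{theo:local}}

\malg is built from three local subroutines, each of which calls the one before it.

\subsubsection*{\contract$(Y,\sigma,N)$}
This moves every point by $\Oh(\sigma)$ and turns a $(\sigma,N)$-thin set into a $(\sigma/2,N^\kappa)$-thin set. A point looks for a location near which \emph{every} good cover of its neighborhood must place a center. If there is none, then midpoints between the centers of different covers give a cover of smaller radius, and such an improvement is possible only $h$ times. The points of one cluster see different neighborhoods. However, a cover found by one of them is a competitor for the others, and so it constrains where they can go.

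\subsubsection*{\partn$(Y,\sigma,N)$}
This splits $Y$ into cells of diameter $\Oh(\sigma)$. If $Y$ is $(\sigma,N)$-thin, then a set of diameter $\sigma$ meets $\Oh(N^{1/8})$ cells in expectation. The procedure contracts $Y$, recurses, and merges the cells that come back. The recursion stops when $N$ is so large that singleton cells will do.

\subsubsection*{\sparsify$(Y,N)$}
This takes a greedy $1$-net inside each cell. The result is within distance $1$ of every point and has $\Oh(N^{1/8})$ expected points per cluster.

\subsubsection*{\malg$(X)$}
This groups the points by the number of well-separated points around them. If that number is between $N$ and $N^2$, then two calls to \sparsify give $\Oh(N^{1/4})$ candidates per cluster, and at least $N$ candidates near every point of the group. Keeping each candidate with probability $N^{-1/2}$ leaves $\Oh(N^{-1/4})$ centers per cluster.

\section{Hub selection}
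\label{sec:hub}

This section combines two known techniques: near-neighbor graphs from locality-sensitive hashing, as in \cite{EMMZ22}, and sampling at increasing rates, as in \cite{BKP14}. We use the following hash family. It is the family of Andoni and Indyk, with exponent $1/c^2+o(1)$, concatenated until the collision probability of far points drops to $n^{-5}$.

\begin{pro}[\cite{AI06}]
\label{pro:lsh}
Let $c>1$ be a constant, let $\ell>0$, and let the dimension be $\Oh(\log n)$. There is a random hash function $f$, which can be sampled, stored and evaluated in time and space $n^{o(1)}$, such that $\Pr[f(x)=f(y)]\ge n^{-5/c^2-o(1)}$ if $\|x-y\|\le\ell$, and $\Pr[f(x)=f(y)]\le n^{-5}$ if $\|x-y\|>c\ell$.
\end{pro}

Let $\gamma\le\delta/2$ be a positive constant such that $1/\gamma$ is an integer, and put $q=n^\gamma$.

\begin{algorithm}[ht]
\caption{\hubs$(P,\ell)$}\label{algo:hub}
Draw $\lambda=\lceil5n^{\rho/4}\ln n\rceil$ independent functions $f_1,\dots,f_\lambda$ from Proposition~\ref{pro:lsh} with $c=5/\sqrt\rho$. Call $x,y\in P$ \emph{neighbors} if $f_j(x)=f_j(y)$ for some $j$ (so $x$ is its own neighbor)\;
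Set $X=\emptyset$ and mark all points active\;
\For{$i=1$ \KwTo $1/\gamma$}{
Sample each active point independently with probability $q^i/n$, and add the sampled points to $X$\;
Deactivate all neighbors of the sampled points\;
}
Report $X$ and, for each $x\in X$, the list of its neighbors in $X$\;
\end{algorithm}

\begin{lem}[\textbf{Guarantee of \hubs}]
\label{lem:hub}
Let $P$ be a set of $n$ points in dimension $\Oh(\log n)$. With probability at least $1-n^{-2}$:
\begin{enumerate}
\item[(i)] $\cost(P,X)\le5\ell/\sqrt\rho$;
\item[(ii)] the list of each $x\in X$ contains $X(x,\ell)$ and has at most $10q\ln n$ points;
\item[(iii)] the algorithm takes $\Oh(1/(\gamma\delta))$ rounds, local space $\Oh(n^\delta)$ and global space $n^{1+\rho/4+\gamma+o(1)}$, and each list ends up on a single machine.
\end{enumerate}
\end{lem}

\begin{proof}
We have $5/c^2=\rho/5<\rho/4$. Hence a pair at distance at most $\ell$ fails to be neighbors with probability at most $n^{-5}$, and a pair at distance more than $c\ell$ is neighbors with probability at most $\lambda n^{-5}$. Assume that neither happens for any pair. In the last stage every active point is sampled, so every point has a neighbor in $X$. This gives (i) and the first half of (ii).

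Suppose that an active point has more than $5(n/q^i)\ln n$ active neighbors at the start of stage $i$. It survives the stage with probability at most $n^{-5}$, and we assume that this never happens. Then at the start of each stage $i$, every active point has at most $5(n/q^{i-1})\ln n$ active neighbors; for $i=1$ this is trivial. The expected number of them sampled in stage $i$ is at most $5q\ln n$. By Lemma~\ref{lem:chernoff}, more than $10q\ln n$ are sampled with probability at most $n^{-5}$. Points sampled in different stages are never neighbors, so (ii) follows. The failure probabilities add up to $\Oh(\lambda n^{-3})\le n^{-2}$.

For (iii), create the $n\lambda$ records $(j,f_j(p),p)$, and call the records that share their first two fields a bucket. In each stage, sorting by bucket and a prefix sum tell every record whether its bucket contains a sampled point. Sorting by $p$ then tells every point whether it is deactivated. At the end each bucket contains at most $10q\ln n$ hubs, by (ii). We write down all ordered pairs of hubs in each bucket, at most $10n\lambda q\ln n$ pairs in total, sort them, and remove duplicates. This yields the lists. Each has $n^{\gamma+o(1)}$ words and so fits on a machine.
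\end{proof}

\section{Contract}
\label{sec:contract}

In this section we rescale so that $\sigma=1$. For $0\le i\le h$ put
\[
r_i=\sqrt{1-i/h}\qquad\text{and}\qquad M_i=\tfrac12(2N)^{2^i},
\]
so that $M_0=N$ and $M_{i+1}=2M_i^2$. Let $\Av_i(A)$ be the set of all averages of $2^i$ points of $A$, with repetitions allowed. For a finitely supported weight function $w\ge0$, let $w(B)$ be the total weight in a set $B$.

\begin{defi}[\textbf{Covers, rivals and forced points}]
Let $y\in Y$ and $0\le i\le h$. Consider weight functions $w\ge0$ of total weight at most $M_i$.
\begin{itemize}
\item $w$ is an \emph{$i$-cover for $y$} if it is supported on $\Av_i(Y(y,h+2+i))$ and $w(B(u,r_i))\ge1$ for all $u\in Y(y,h+1-i)$.
\item $w$ is an \emph{$i$-rival for $y$} if it is supported on $\Av_i(Y(y,h+3+i))$ and $w(B(u,r_i))\ge1$ for all $u\in Y(y,h-i)$.
\end{itemize}
A point $z\in\Av_i(Y(y,h+2+i))$ is \emph{$i$-forced for $y$} if $w(B(z,1/8))\ge1/2$ for every $i$-rival $w$ for $y$.
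\end{defi}

A rival has one more unit of room for its support and one unit less to cover. Thus, by the triangle inequality,
\begin{equation}
\label{eq:rival}
\text{if }\|y-y'\|\le1,\text{ then every $i$-cover for $y'$ is an $i$-rival for $y$.}
\end{equation}

\begin{algorithm}[ht]
\caption{\contract$(Y,\sigma,N)$, stated for $\sigma=1$}\label{algo:contract}
\For{each $y\in Y$}{
\eIf{$y$ has an $i$-cover for some $0\le i\le h$}{
Let $i(y)$ be the largest such $i$\;
Let $F(y)$ be the lexicographically first point that is $i(y)$-forced for $y$\;
}{
Let $F(y)=y$\;
}}
Report the new positions $F(y)$, $y\in Y$\;
\end{algorithm}

The next claim shows that the algorithm is well defined. It is the only step in the proof of Theorem~\ref{theo:local} that uses the parallelogram law.

\begin{cl}
\label{cl:forced}
If $i=i(y)$ is defined, then some point is $i$-forced for $y$.
\end{cl}

\begin{proof}
Let $w$ be an $i$-cover for $y$, and suppose that no point is $i$-forced. Then for each $z$ in the support of $w$ there is an $i$-rival $w_z$ with $w_z(B(z,1/8))<1/2$. Define $w'$ as follows: for every pair $(z,z')$ with $\|z-z'\|>1/8$, place weight $2w(z)w_z(z')$ on the midpoint $(z+z')/2$. The total weight of $w'$ is at most $2M_i^2$, and $w'$ is supported on $\Av_{i+1}(Y(y,h+3+i))$.

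Let $u\in Y(y,h-i)$. The points $z\in B(u,r_i)$ have total $w$-weight at least $1$. For each of them, the points $z'\in B(u,r_i)\setminus B(z,1/8)$ have total $w_z$-weight at least $1/2$. So these pairs $(z,z')$ contribute at least $1$ to $w'$. For each such pair the parallelogram law gives
\[
\Big\|\frac{z+z'}2-u\Big\|^2=\frac{\|z-u\|^2+\|z'-u\|^2}2-\frac{\|z-z'\|^2}4<r_i^2-\frac1h .
\]
If $i=h$, take $u=y$. The right-hand side is then negative, which is impossible. If $i<h$, the right-hand side is $r_{i+1}^2$, so $w'$ is an $(i+1)$-cover for $y$. This contradicts the maximality of $i$.
\end{proof}

\begin{lem}[\textbf{Guarantee of \contract}]
\label{lem:contract}
\contract$(Y,\sigma,N)$ is deterministic and runs in polynomial time. Moreover:
\begin{enumerate}
\item[(i)] it is $\tau\sigma$-local, and $\|F(y)-y\|\le\tau\sigma$ for all $y\in Y$;
\item[(ii)] if $Y$ is $(\sigma,N)$-thin, then $\theta\big(F(Y(y,R\sigma)),\sigma/2\big)\le N^\kappa$ for all $y\in Y$, and $F(Y)$ is $(\sigma/2,N^\kappa)$-thin.
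\end{enumerate}
\end{lem}

\begin{proof}
The definitions for $y$ involve only the points of $Y(y,2h+3)=Y(y,\tau)$, and $F(y)$ is an average of such points. This gives (i). Whether an $i$-cover exists, and whether a given point is $i$-forced, are decided by linear programs with at most $|Y|^{2^h}$ variables. Their coefficients are found by comparing squared distances with rational numbers. So the running time is polynomial in $\log N$ and the bit length of the input.

For (ii), note first that every $y$ has a $0$-cover. Indeed, $Y(y,h+1)$ splits into at most $N$ sets of diameter at most $1$, and we can put weight $1$ on one point of each. So $i(y)$ is defined for all $y$.

Let $C\subseteq Y$ have diameter at most $1$, and let $C_i=\{y\in C:i(y)=i\}$. If $C_i$ is nonempty, fix one point of it and an $i$-cover $w$ for that point. By \eqref{eq:rival}, $w$ is an $i$-rival for every $y\in C_i$. Therefore
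\[
w\big(B(F(y),1/8)\big)\ge1/2\qquad\text{for all }y\in C_i .
\]
The balls of radius $1/8$ around the points of a greedy $\frac14$-net of $F(C_i)$ are disjoint, so this net has at most $2M_i$ points. The balls of radius $1/4$ around these points cover $F(C_i)$. Summing over $i$,
\[
\theta(F(C),1/2)\le\sum_{i=0}^h(2N)^{2^i}\le2(2N)^{2^h}\le N^{\kappa-1}.
\]
Since $Y(y,R)$ is a union of at most $N$ such sets $C$, we get $\theta(F(Y(y,R)),1/2)\le N^\kappa$.

Finally, if $\|F(v)-F(y)\|\le R/2$, then $\|v-y\|\le R/2+2\tau\le R$. So the points of $F(Y)$ within distance $R/2$ of $F(y)$ all belong to $F(Y(y,R))$, and $F(Y)$ is $(1/2,N^\kappa)$-thin.
\end{proof}

\section{Partition and Sparsify}
\label{sec:partition}

\partn gives each point $y\in Y$ a \emph{label} $g(y)\in Y$. The points with a common label form a \emph{cell}. Put $b=D/2+2\tau$, so that $b+2t=D$. Each call uses a fresh part of the points' random strings.

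\begin{algorithm}[ht]
\caption{\partn$(Y,\sigma,N)$}\label{algo:partition}
\lIf{$N^{1/8}\ge n$}{report $g(y)=y$ for all $y$ and stop}
$F\leftarrow\contract(Y,\sigma,N)$\;
$g'\leftarrow\partn(F(Y),\sigma/2,N^\kappa)$\;
Return the points to their positions in $Y$, and let $S=g'(Y)\subseteq Y$ be the set of labels used\;
With $p=N^{-1/8}$, give every point an independent \emph{rank} in $\{0,\dots,t\}$ such that $\Pr[\text{rank}\ge i]=p^i$\;
\For{each $y\in Y$}{
Find the largest $i\le t$ such that $S(y,(b+2i)\sigma)$ contains a point of rank at least $i$\;\label{line:index}
Let $g(y)$ be the point of this kind with the smallest identifier\;
}
\end{algorithm}

\begin{lem}[\textbf{Guarantee of \partn}]
\label{lem:partition}
For every set $Y$ of at most $n$ points, \partn$(Y,\sigma,N)$ is well defined, and:
\begin{enumerate}
\item[(i)] $\|g(y)-y\|\le D\sigma$ for all $y\in Y$;
\item[(ii)] it is $\Lambda\sigma$-local;
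\item[(iii)] if $Y$ is $(\sigma,N)$-thin, then $\E|g(C)|\le(t+1)N^{1/8}$ for every $C\subseteq Y$ of diameter at most $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the depth of the recursion. If $N^{1/8}\ge n$, all three statements are trivial. Otherwise, rescale so that $\sigma=1$.

\smallskip\noindent\emph{(i)} By induction, $\|F(g'(y))-F(y)\|\le D/2$. Lemma~\ref{lem:contract}(i) then gives
\begin{equation}
\label{eq:b}
\|g'(y)-y\|\le D/2+2\tau=b .
\end{equation}
So $i=0$ always qualifies in line~\ref{line:index}, and $\|g(y)-y\|\le b+2t=D$.

\smallskip\noindent\emph{(ii)} Consider two inputs that agree on $B(y,\Lambda)$. All balls in this paragraph are centered at the position of $y$ before the contraction. By Lemma~\ref{lem:contract}(i), every point of $B(y,\Lambda-\tau)$ is moved to the same position in both runs, and no other point is moved into $B(y,\Lambda-2\tau)$. Hence the two contracted sets agree on $B(y,\Lambda-2\tau)$. The recursive call is $(\Lambda/2)$-local. So $g'(u)$ is the same in both runs whenever
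\[
\|F(u)-y\|\le\Lambda/2-2\tau=3D/2+\tau .
\]
Now suppose that, in one of the runs, a point $v\in B(y,D)$ equals $g'(u)$. Then
\[
\|F(u)-y\|\le\|F(u)-F(v)\|+\|F(v)-v\|+\|v-y\|\le D/2+\tau+D ,
\]
so $v=g'(u)$ in the other run too. Thus $S(y,D)$ is the same in both runs. The ranks of its points are also the same, and these data determine $g(y)$.

\smallskip\noindent\emph{(iii)} Fix a point $c\in C$. Let $C_i$ be the set of $y\in C$ for which line~\ref{line:index} finds the index $i$. Let $Q_i$ be the set of points of rank at least $i$ in $S(c,b+2i+1)$. Then $g(C_i)\subseteq Q_i$.

Let $i<t$. If there is a point $y\in C_i$, then no point of $Q_i$ has rank at least $i+1$, because $Q_i\subseteq B(y,b+2(i+1))$. The ranks are independent of $S$. So, conditioned on $S$ and $Q_i$, this event has probability $(1-p)^{|Q_i|}$. Therefore
\[
\E|g(C_i)|\le\max_{m\ge0}\,m(1-p)^m\le1/p=N^{1/8}.
\]

For $i=t$ we have $\E|g(C_t)|\le p^t\cdot\E|S(c,D+1)|$. If $g'(u)\in B(c,D+1)$, then $\|u-c\|\le D+1+b\le R$ by \eqref{eq:b}. Hence $S(c,D+1)\subseteq g'(Y(c,R))$. By Lemma~\ref{lem:contract}(ii), $F(Y)$ is $(1/2,N^\kappa)$-thin, and $F(Y(c,R))$ splits into at most $N^\kappa$ sets of diameter at most $1/2$. These sets do not depend on the random bits. Applying the induction hypothesis to each of them, and using $p^t=N^{-4\kappa}$, we obtain
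\[
\E|g(C_t)|\le N^{-4\kappa}\cdot N^\kappa\cdot(t+1)N^{\kappa/8}\le(32\kappa+1)N^{-2\kappa}\le1 .
\]
Altogether $\E|g(C)|\le tN^{1/8}+1\le(t+1)N^{1/8}$.
\end{proof}

We next replace each cell by a net of the cell. This brings the covering radius from $4D$ down to $1$, which is what will allow us to tell apart the candidates serving well-separated points.

\begin{algorithm}[ht]
\caption{\sparsify$(Y,N)$}\label{algo:sparsify}
$g\leftarrow\partn(Y,4,N)$\;
Report the union $S$ of the greedy $1$-nets of the cells of $g$\;
\end{algorithm}

\begin{lem}[\textbf{Guarantee of \sparsify}]
\label{lem:sparsify}
\sparsify$(Y,N)$ is $(K/4)$-local, and every point of $Y$ is within distance $1$ of its output $S\subseteq Y$. If $Y$ is $(4,N)$-thin, then
\[
\E|S|\le(t+1)N^{1/8}\cdot\theta(Y,1).
\]
\end{lem}

\begin{proof}
The cell of $y$ lies in $B(y,8D)$, and labels are computed $4\Lambda$-locally. So the procedure is $(8D+4\Lambda)$-local, and $8D+4\Lambda\le K/4$. Every point is within distance $1$ of the net of its own cell. A set $C$ of diameter at most $1$ contains at most one point of the net of each cell, so $|S\cap C|\le|g(C)|$. Now apply Lemma~\ref{lem:partition}(iii) to each part of a partition of $Y$ into $\theta(Y,1)$ such sets.
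\end{proof}

\section{The main algorithm}
\label{sec:main}

Join two points of $X$ by an edge if their distance is at most $1$. A connected component of this graph is \emph{small} if its Euclidean diameter is at most $K$, and \emph{large} otherwise. Put $N_j=N_0^{2^j}$ for $j\ge0$.

\begin{algorithm}[ht]
\caption{\malg$(X)$}\label{algo:main}
Let $T_{\mathrm{small}}$ contain the point with the smallest identifier from each small component\;
Let $X'$ be the union of the large components\;
For $x\in X'$, let $I(x)$ be the greedy $2$-net of $X'(x,K)$\;
\For{each $j\ge0$ with $N_j\le n$, independently}{
$U_j\leftarrow\{x\in X':N_j\le|I(x)|<N_j^2\}$\;
$S_j\leftarrow\sparsify(U_j,N_j^2)$\;
Call $x\in S_j$ \emph{light} if $|S_j(x,3K)|<N_j$. For light $x$, let $I'(x)$ be the first $N_j$ points of $I(x)$\;
$W_j\leftarrow$ the union of the sets $I'(x)$ over all light $x\in S_j$\;
$S'_j\leftarrow\sparsify(W_j,N_j^2)$\;
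Put each point of $S_j\cup S'_j$ into $H_j$ independently with probability $N_j^{-1/2}$\;
$T_j\leftarrow H_j\cup\{x\in S_j:H_j(x,3K)=\emptyset\}$\;
}
Report $T=T_{\mathrm{small}}\cup\bigcup_jT_j$\;
\end{algorithm}

Theorem~\ref{theo:local} follows from Lemma~\ref{lem:main}, which deals with cost, locality and running time, and Lemma~\ref{lem:count}, which bounds the number of centers.

\begin{lem}[\textbf{Guarantee of \malg}]
\label{lem:main}
\malg always returns a set $T$ with $\cost(X,T)\le4K$. It is $10K$-local, runs in polynomial time, and uses polylogarithmically many random bits per point.
\end{lem}

\begin{proof}
\emph{Cost.} We first show that the sets $U_j$ cover $X'$. Let $x\in X'$. Its component contains a point at distance more than $K/2=5N_0$ from $x$. Along a path to that point, the distance from $x$ changes by at most $1$ per edge. So for each $i=0,\dots,N_0-1$, the path has a point whose distance from $x$ lies in $[5i,5i+1)$. These $N_0$ points belong to $X'(x,K)$ and are pairwise more than $4$ apart. Each is within distance $2$ of a point of $I(x)$, and no point of $I(x)$ serves two of them. Hence $N_0\le|I(x)|\le n$, and $x$ lies in some $U_j$.

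A point of $U_j$ is within distance $1$ of $S_j$, and a point of $S_j$ is within distance $3K$ of $T_j$. A point of a small component is within distance $K$ of $T_{\mathrm{small}}$. So $\cost(X,T)\le3K+1\le4K$.

\smallskip\noindent\emph{Locality.} Consider the component of $x$ in the graph restricted to $B(x,K+1)$. If the true component lies in $B(x,K)$, then the two coincide. Otherwise both have diameter more than $K$. So membership in $X'$ and in $T_{\mathrm{small}}$ is $(K+1)$-local. The later steps add to this radius as follows: $K$ for $I(x)$ and $U_j$, $K/4$ for $S_j$, $3K$ for lightness, $K$ for $W_j$, $K/4$ for $S'_j$ and $H_j$, and $3K$ for $T_j$. The total is $9.5K+1\le10K$.

\smallskip\noindent\emph{Resources.} There are $\Oh(\log\log n)$ values of $j$, and each call to \partn has recursion depth $\Oh(\log\log n)$. \contract is called only with $N<n^8$, so its weight bounds have $\Oh(\log n)$ bits. Each contraction replaces positions by averages of at most $2^h$ positions, which multiplies their common denominator by at most $2^h$. So all numbers have polynomial bit length, and the running time is polynomial. Each rank and each sampling decision uses $\Oh(\log n)$ random bits.
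\end{proof}

\begin{lem}[\textbf{Number of centers reported by \malg}]
\label{lem:count}
With probability at least $1/2$, we have $|T|\le\theta(X,1)$.
\end{lem}

We prove this using two claims, which are established afterwards.

\begin{cl}
\label{cl:thin}
For every $j$, the set $U_j$ is $(4,N_j^2)$-thin. So is $W_j$, for every outcome of $S_j$.
\end{cl}

\begin{cl}
\label{cl:many}
For every $x\in S_j$, the ball $B(x,3K)$ contains at least $N_j$ points of $S_j\cup S'_j$.
\end{cl}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $k'=\theta(X',1)$. A set of diameter at most $1$ lies inside one component, and every small component needs at least one such set. Therefore
\begin{equation}
\label{eq:split}
|T_{\mathrm{small}}|+k'\le\theta(X,1).
\end{equation}
If $k'=0$, all sets $T_j$ are empty and we are done. So assume that $k'\ge1$.

Both $U_j$ and $W_j$ are subsets of $X'$. By Claim~\ref{cl:thin} and Lemma~\ref{lem:sparsify}, applied to $W_j$ conditionally on $S_j$,
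\[
\E|S_j\cup S'_j|\le2(t+1)N_j^{1/4}k'.
\]
Now condition on $S_j$ and $S'_j$. By Claim~\ref{cl:many}, a point $x\in S_j$ has $H_j(x,3K)=\emptyset$ with probability at most
\[
\big(1-N_j^{-1/2}\big)^{N_j}\le e^{-\sqrt{N_j}}\le N_j^{-1/2}.
\]
So every point of $S_j\cup S'_j$ enters $T_j$ with probability at most $2N_j^{-1/2}$. Summing over $j$,
\[
\sum_j\E|T_j|\le4(t+1)k'\sum_{j\ge0}N_j^{-1/4}\le8(t+1)N_0^{-1/4}k'\le k'/2 .
\]
By Markov's inequality, $\sum_j|T_j|\le k'$ with probability at least $1/2$. Together with \eqref{eq:split}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:thin}]
Recall that $4R\le K$. For $x\in U_j$, the set $U_j(x,4R)\subseteq X'(x,K)$ is covered by the balls of radius $2$ around the points of $I(x)$. There are fewer than $N_j^2$ of them, so $U_j$ is $(4,N_j^2)$-thin.

Let $w\in W_j$, say $w\in I'(x)$ with $x$ light. Any $w'\in W_j(w,K)$ lies in $I'(x')$ for some $x'\in S_j$, and
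\[
\|x'-x\|\le\|x'-w'\|+\|w'-w\|+\|w-x\|\le3K .
\]
Since $x$ is light, there are fewer than $N_j$ such points $x'$, and each contributes at most $N_j$ points. So $|W_j(w,K)|\le N_j^2$, and the partition into singletons shows that $W_j$ is $(4,N_j^2)$-thin.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:many}]
If $x$ is not light, this holds by definition. If $x$ is light, then $I'(x)\subseteq W_j$ consists of $N_j$ points of $B(x,K)$ that are pairwise more than $2$ apart. By Lemma~\ref{lem:sparsify}, each of them has a point of $S'_j$ within distance $1$. These points of $S'_j$ are distinct and lie in $B(x,K+1)$.
\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclude}

We have shown that Euclidean $k$-center in any dimension has a constant-factor approximation with at most $k$ centers in a constant number of low-local-space MPC rounds. Several questions remain.

The first is the value of the constant. Our proof gives an enormous one, and we do not know whether the low-dimensional ratio $2+\eps$ of \cite{CGGJ25} can be reached in high dimension in $\Oh(1)$ rounds, even with quadratic global space.

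The second concerns space. For $k=n-1$, approximating $\opt$ is the same as approximating the distance of the closest pair. A ratio of $o(1/\sqrt\rho)$ with global space $n^{1+\rho}$ would therefore beat, for that problem, the trade-off given by locality-sensitive hashing \cite{AI06}. This is an obstacle for current methods and not a lower bound. It is also open whether a constant ratio is possible in $\Oh(\log_{\mathrm{s}}n)$ rounds for polylogarithmic local space $\mathrm{s}$.

Finally, our centers need not be pairwise far apart, so we do not obtain a ruling set. The contraction step also relies on midpoints and the parallelogram law. We do not know whether Theorem~\ref{theo:local} holds in general metric spaces.

\appendix
\section{Concentration inequalities}

Section~\ref{sec:hub} uses the following standard bound.

\begin{lem}[\textbf{Chernoff bound}]
\label{lem:chernoff}
If $Z$ is a sum of independent random variables with values in $[0,1]$ and $\E Z\le\mu$, then $\Pr[Z\ge2\mu]\le e^{-\mu/3}$.
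\end{lem}

\end{document}
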